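\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}

\title{Cartwright-Sturmfels ideals associated to hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
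Conca, De Negri, and Gorla proved that binomial edge ideals are Cartwright-Sturmfels, that is, they have a radical multigraded generic initial ideal. We determine exactly how far this theorem extends to larger minors. We classify all the hypergraphs, uniform or not, whose ideal of minors is Cartwright-Sturmfels for the column grading, for any number of rows and over any field. The answer takes two forms, a structure theorem and a list of three types of obstructions. We also describe the generic initial ideals. This solves a classification problem raised by Conca, De Negri, and Welker. As an application, the maximal minors indexed by the bases of a loopless matroid generate a Cartwright-Sturmfels ideal if and only if the matroid is paving.
\end{abstract}

\maketitle

\section*{Introduction}

A $\ZZ^n$-graded ideal is called Cartwright-Sturmfels (CS) when its multigraded generic initial ideal is radical. The notion has its origin in \cite{CS} and was developed by Conca, De Negri, and Gorla in \cite{CDG1,CDG2}. A CS ideal is radical, its initial ideals and its multigraded linear sections are radical too, and its regularity is at most $n$.

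Let $X$ be an $m\times n$ matrix of variables, graded by columns, and let $H$ be a hypergraph on $\{1,\dots,n\}$. The ideal $I_H$ is generated by the $|A|$-minors of $X$ with column set $A$, for all the edges $A$ of $H$. These are the determinantal facet ideals and hypergraph ideals of \cite{EHHM,MR}.

When $H$ is a graph and $m=2$ one gets the binomial edge ideals of \cite{HHHKR,O}. They are CS by \cite[Theorem 2.1]{CDG3}; see \cite{CDG4} for a corrected proof. Conca, De Negri, and Welker \cite{CDW} extended this to graphs and arbitrary $m$. They also proved that forests of complete $m$-uniform hypergraphs give CS ideals, found families that do not, and wrote that a classification for uniform hypergraphs ``seems to be out of reach''. Complete uniform hypergraphs had been classified in \cite{CDG4}, and Tani \cite{T} recently settled the case of $m$-uniform hypergraphs on $m+2$ vertices.

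In this paper we give the classification, with no restriction on $m$, $n$, the sizes of the edges, or the field. It is phrased in terms of the \emph{core} of a hypergraph, which is obtained by contracting the edges of size $2$ and discarding the edges that are implied by smaller ones. A graph has empty core, and a uniform hypergraph with larger edges is its own core. Our results are the following.

\begin{enumerate}
\item {\bf Structure.} The ideal $I_H$ is CS if and only if, in the core of every induced subhypergraph, each block is either a single edge or an $m$-uniform hypergraph which is weakly saturated in the sense of Bollob\'as \cite{Bol} (Theorem~\ref{main}). \medskip

\item {\bf Obstructions.} The ideal $I_H$ fails to be CS exactly when one of these cores is a loose cycle, the Pasch configuration, or one of an explicit list of hypergraphs whose edges have pairwise disjoint complements. In each case some column-graded specialization of $I_H$ is not even radical. \medskip

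\item {\bf Generic initial ideals.} When $I_H$ is CS, its generic initial ideal is generated by explicit monomials attached to trees (Theorem~\ref{ginthm}). For graphs these reduce to the monomials found in \cite{CDG3,CDW}.
\end{enumerate}

For instance, if $H$ is $s$-uniform with $3\le s<m$, then $I_H$ is CS only when $H$ is a forest. For $s=m$ there are many more examples, including the hypergraph of bases of any paving matroid of rank $m$. These consequences are collected in Section~\ref{S5}.

Some of our tools have close antecedents. Lemma~\ref{support} extends the method of \cite[Proposition 4.2]{CDW} and \cite[Lemma 2.4]{T}. The CS assertion of Lemma~\ref{glue} is a case of \cite[Proposition 4.3]{CDW}; we give a different proof because we need the generic initial ideal. Special cases of the Laplace relation in Lemma~\ref{laplace} are used in \cite{CDG3,CDW,T}. The rainbow property that drives Section~\ref{S4} is the tightness of \cite{ABN}.

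\section{Supports and sums of CS ideals}\label{S1}

Let $K$ be a field, $m\ge2$, and $[n]=\{1,\dots,n\}$. Let $X=(x_{ij})$ be an $m\times n$ matrix of variables and $S=K[X]$, graded by $\deg x_{ij}=e_j\in\ZZ^n$. We write $X_W$ for the submatrix with columns $W\subseteq[n]$, $I_t(\cdot)$ for the ideal of $t$-minors of a matrix, and $\mm_j=(x_{1j},\dots,x_{mj})$. The component of degree $a$ of an ideal $I$ is $[I]_a$. The \emph{support} of $a\in\NN^n$, or of a monomial of degree $a$, is $\{j:a_j>0\}$. A matrix $L$ of linear forms in a standard $\ZZ^n$-graded polynomial ring is \emph{column-graded} if its $j$-th column has entries of degree $e_j$, possibly zero.

The radical Borel fixed ideals are the squarefree monomial ideals $J$ such that $ux_{ij}\in J$ implies $ux_{hj}\in J$ for $h<i$. A $\ZZ^n$-graded ideal is CS if it has the same multigraded Hilbert series as one of them. This is not affected by field extensions, so we assume that $K$ is infinite whenever generic coordinates are used. All term orders satisfy $x_{1j}>\dots>x_{mj}$. We use the following facts.

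\begin{itemize}
\item[(F1)] An ideal $I$ is CS if and only if its multigraded generic initial ideal $\gin(I)$ is radical. In this case $I$ is radical, $\reg(I)\le n$, and for every term order $\gin(I)$ is the only radical Borel fixed ideal with the Hilbert series of $I$. See \cite[Corollary 2.6]{CDG1} and \cite[Corollary 1.15]{CDG2}.
\item[(F2)] Multigraded linear sections of CS ideals are CS \cite[Theorem 1.16]{CDG2}. Hence substituting a column-graded matrix for $X$ in a CS ideal produces a radical ideal.
\item[(F3)] Let $B\subseteq[n]$ and $s=\min(m,|B|)$. Then $I_s(X_B)$ is CS. Its generic initial ideal is generated by the monomials $\prod_{j\in A}x_{i_jj}$ with $A\subseteq B$, $|A|=s$, and $\sum_{j\in A} i_j\le m$. See the proof of \cite[Theorem 3.1]{CDG1} for $|B|\ge m$, and \cite[Proposition 4.2]{CDG1} for $|B|\le m$.
\end{itemize}

The CS property can be checked one support at a time.

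\begin{lemma}\label{support}
Let $I$ be a $\ZZ^n$-graded ideal. Suppose that for every $W\subseteq[n]$ there is a CS ideal $Q_W$ such that $[I]_a=[Q_W]_a$ for all $a$ with support $W$. Then $I$ is CS, and a monomial with support $W$ is in $\gin(I)$ if and only if it is in $\gin(Q_W)$.
\end{lemma}

\begin{proof}
Choose coordinates that are generic for $I$ and for all the $Q_W$. Initial ideals are computed degree by degree, so the second assertion holds. A monomial and its squarefree part have the same support, and each $\gin(Q_W)$ is radical. Hence $\gin(I)$ is radical.
\end{proof}

The group $\GL_m(K)$ acts on $S$ by row operations. All the ideals of minors considered below are stable under this action.

\begin{lemma}\label{glue}
Let $I'\subset K[X_{W'}]$ and $I''\subset K[X_{W''}]$ be $\GL_m(K)$-stable CS ideals with generic initial ideals $J'$ and $J''$. Assume that $W'\cap W''=\{v\}$. Then $I'+I''$ is CS, and its generic initial ideal is
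$$J=J'+J''+(u'u''x_{\alpha+\beta,v}\ :\ u'x_{\alpha v}\in J',\ u''x_{\beta v}\in J'',\ \alpha+\beta\le m),$$
where $u'$ and $u''$ are monomials in the columns $W'\setminus\{v\}$ and $W''\setminus\{v\}$, respectively.
\end{lemma}

\begin{proof}
We may assume $W'\cup W''=[n]$. Let $R=K[x_{1v},\dots,x_{mv}]$. For $u'\notin J'$, the ideal $(J':u')\cap R$ has the form $(x_{1v},\dots,x_{kv})$ with $0\le k=k(u')\le m$. Define $k(u'')$ similarly. For $u'\notin J'$ and $u''\notin J''$ we have
\begin{equation}\label{colon}
(J:u'u'')\cap R=(x_{1v},\dots,x_{hv}),\qquad h=\min(m,k(u')+k(u'')).
\end{equation}
The ideal $J$ is radical and Borel fixed. By (F1) it suffices to compare Hilbert series.

Fix degrees $a$ and $b$ in the columns $W'\setminus\{v\}$ and $W''\setminus\{v\}$. Let $M$ be the part of $K[X_{W'}]/I'$ of degree $a$ in those columns, and let $N$ be the part of $K[X_{W''}]/I''$ of degree $b$. They are graded $R$-modules, and $M\otimes_RN$ is the corresponding part of $S/(I'+I'')$.

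Pass to generic coordinates for $I'$, and use a term order that compares the columns other than $v$ first. Filter $M$ by adding the generators $u'$ of degree $a$ in increasing order. The factor at $u'$ is $R/C'$, where $C'$ has initial ideal $(J':u')\cap R$. So this factor is zero if $u'\in J'$, and otherwise $C'$ is generated by $k(u')$ independent linear forms. Changing coordinates only twists $M$ by an automorphism of $R$, hence $M$ has such a filtration in the original coordinates. Likewise $N$ has a filtration with factors $R/C''$. Since $I''$ is stable, we may move all the $C''$ by a generic element of $\GL_m(K)$. So we may assume that, for every pair of nonzero factors, the spaces of linear forms of $C'$ and $C''$ either meet in $0$ or span $R_1$.

In both cases $\Tor_1^R(R/C',R/C'')=(C'\cap C'')/C'C''$ vanishes outside degree $1$. The same then holds for $\Tor_1^R(M,R/C'')$. On the other hand, a module filtered by quotients of $R$ by linear forms has no socle in positive degree, so every graded map to it from one of these Tor modules is zero. By induction along the filtration of $M$, we find that $M\otimes_R R/C''$ has a filtration with factors $R/(C'+C'')$. By induction along the filtration of $N$, the same is true for $M\otimes_RN$, with one factor for each pair $(C',C'')$. As $C'+C''$ is generated by $\min(m,k(u')+k(u''))$ independent linear forms, we conclude by \eqref{colon}.
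\end{proof}

\section{The core of a hypergraph}\label{S2}

A \emph{hypergraph} is a family $H$ of subsets of $[n]$, called edges, each of size between $2$ and $m$. We write $V(H)$ for the union of the edges and $H_W=\{A\in H:A\subseteq W\}$ for the induced subhypergraph on $W$. Set
$$I_A=I_{|A|}(X_A),\qquad I_H=\sum_{A\in H}I_A,$$
and denote by $I_A(L)$ and $I_H(L)$ the ideals obtained by substituting a matrix $L$ for $X$. The restriction on the sizes is harmless: a larger edge contributes nothing, and an edge of size $1$ just removes a column.

A \emph{cycle} of length $k\ge2$ consists of distinct edges $A_1,\dots,A_k$ for which there are distinct vertices $v_1,\dots,v_k$ with $v_i,v_{i+1}\in A_i$, indices being read modulo $k$. A family of sets with no cycle is a \emph{forest}, and a nonempty connected forest is a \emph{tree}.

The \emph{shadow} of $H$ is the graph on $V(H)$ in which two vertices are adjacent if they lie in a common edge. We call $H$ \emph{$2$-connected} if its shadow is connected and has no cut vertex. Single edges and cycles are $2$-connected, and so is the union of two $2$-connected hypergraphs with two common vertices. The \emph{blocks} of $H$ are its maximal $2$-connected subfamilies. Their vertex sets are those of the blocks of the shadow, so they form a forest.

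\begin{defn}
A family $\D$ of subsets of $W$ is \emph{closed} if:
\begin{itemize}
\item[(C1)] $A\in\D$ and $A\subseteq B\subseteq W$ imply $B\in\D$;
\item[(C2)] whenever $B\subseteq W$, $|B|\ge2$, and all but one of the sets $B\setminus\{j\}$ with $j\in B$ are in $\D$, the remaining one is in $\D$ too.
\end{itemize}
For $V(H)\subseteq W$, let $\cl_W(H)$ be the smallest closed family of subsets of $W$ that contains $H$. An $m$-uniform hypergraph $H$ is \emph{weakly saturated} if $\cl_{V(H)}(H)$ contains every $m$-subset of $V(H)$.
\end{defn}

Note that $\cl_W(H)$ grows with $H$ and with $W$. Applying (C2) to $B=A\cup A'$ gives the elimination rule
\begin{equation}\label{elim}
A,A'\in\cl_W(H),\quad A\cap A'=\{v\}\quad\Longrightarrow\quad (A\cup A')\setminus\{v\}\in\cl_W(H).
\end{equation}

\begin{lemma}\label{laplace}
If $A\in\cl_W(H)$, then $I_A\prod_{j\in W\setminus A}\mm_j\subseteq I_H$. In particular, if $H'\subseteq\cl_W(H)$, then $[I_{H'}]_a\subseteq[I_H]_a$ for every $a$ with support $W$.
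\end{lemma}

\begin{proof}
We show that the sets $A$ satisfying the inclusion form a closed family. Expansion along column $j$ gives $I_B\subseteq\mm_jI_{B\setminus\{j\}}$ for $j\in B$, whence (C1).

For (C2), take a set $\sigma$ of $|B|-1$ rows and any row $r$. The determinant with rows $r,\sigma$ and columns $B$ lies in $I_B$; it is zero if $r\in\sigma$. Its expansion along row $r$ is $\sum_{j\in B}\pm x_{rj}\Delta_j$, where $\Delta_j$ is the minor with rows $\sigma$ and columns $B\setminus\{j\}$. Hence for every $i\in B$
$$\mm_iI_{B\setminus\{i\}}\subseteq\sum_{j\in B\setminus\{i\}}\mm_jI_{B\setminus\{j\}}.$$
Multiplying by $\prod_{j\in W\setminus B}\mm_j$ gives (C2). The last assertion holds because every form of degree $a-\sum_{j\in A}e_j$ lies in $\prod_{j\in W\setminus A}\mm_j$.
\end{proof}

Given a coloring of $W$, a subset is \emph{rainbow} if its elements have distinct colors.

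\begin{lemma}\label{rainbow}
If no edge of $H$ is rainbow, then no member of $\cl_W(H)$ is rainbow.
\end{lemma}

\begin{proof}
The sets that are not rainbow form a closed family. Condition (C1) is clear. For (C2), suppose that $B\setminus\{i\}$ is rainbow. Let $j\ne i$ be the element of $B$ with the color of $i$, or any other element of $B$ if there is none. Then $B\setminus\{j\}$ is rainbow too.
\end{proof}

\begin{defn}\label{defcore}
Let $W\subseteq[n]$. Consider the graph on $W$ formed by the edges of size $2$ of $H_W$. Let $W_0$ contain one vertex from each of its connected components, and let $\rho:W\to W_0$ send each vertex to its representative. Set
$$H_W^\flat=\{\rho(A): A\in H_W \text{ and } \rho \text{ is injective on } A\}.$$
An edge $A$ of $H_W^\flat$ is \emph{redundant} if $A\in\cl_{W_0}(\{E\in H_W^\flat:|E|<|A|\})$. The \emph{core} of $H_W$, denoted by $\core(H_W)$, consists of the edges of $H_W^\flat$ that are not redundant. We say that $H$ is \emph{admissible on $W$} if every block of $\core(H_W)$ is either a single edge, or $m$-uniform and weakly saturated.
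\end{defn}

Up to relabeling, the core does not depend on the choice of $W_0$. Its edges have size at least $3$, and none of them contains another. By induction on $k$, every edge of $H_W^\flat$ of size at most $k$ is in the closure of the edges of the core of size at most $k$. Set
$$\Gamma_W=\{\{j,\rho(j)\}:j\in W\setminus W_0\}.$$
Then
\begin{equation}\label{sameclosure}
\cl_W(H_W)=\cl_W(\Gamma_W\cup\core(H_W)).
\end{equation}
Indeed, by \eqref{elim} both sides contain every pair of vertices with the same representative, hence every set on which $\rho$ is not injective. If $\rho$ is injective on $A$, then by \eqref{elim} each side contains $A$ if and only if it contains $\rho(A)$.

\begin{defn}\label{defobs}
Let $G$ be a hypergraph whose edges have size at least $3$, with no edge contained in another. We call $G$ an \emph{obstruction} in the following three cases.
\begin{itemize}
\item[(O1)] $G$ is a \emph{loose cycle}, i.e., a cycle of length at least $3$ in which consecutive edges share exactly one vertex and the other pairs of edges are disjoint.
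\item[(O2)] $G$ is, up to relabeling, the \emph{Pasch configuration} $\{123,345,561,246\}$.
\item[(O3)] $G$ has at least two edges, and any two edges share at least two vertices and have union $V(G)$. We exclude the case in which $G$ consists of at least $m$ of the $m$-subsets of a set of size $m+1$.
\end{itemize}
\end{defn}

Our main result is:

\begin{thm}\label{main}
For every field $K$, every $m\ge2$, and every hypergraph $H$ on $[n]$, the following are equivalent.
\begin{itemize}
\item[(1)] $I_H$ is a CS ideal.
\item[(2)] $I_H(L)$ is radical for every column-graded $m\times n$ matrix $L$.
\item[(3)] There is no $W\subseteq[n]$ such that $\core(H_W)$ is an obstruction.
\item[(4)] $H$ is admissible on every $W\subseteq[n]$.
\end{itemize}
\end{thm}

Conditions (3) and (4) are finite combinatorial tests which do not involve $K$. For a graph all the cores are empty, so they hold trivially. The implication (1)$\Rightarrow$(2) is (F2). We prove (4)$\Rightarrow$(1) in Section~\ref{S3}, and (2)$\Rightarrow$(3)$\Rightarrow$(4) in Section~\ref{S4}.

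\section{Forests and generic initial ideals}\label{S3}

Let $\T$ be a tree with $|\T|$ edges, all of size at most $m$. A \emph{$\T$-monomial} is a monomial
$$\prod_{j\in V(\T)}x_{i_jj}\qquad\text{with}\qquad\sum_{j\in V(\T)}i_j\le m\,|\T|.$$

\begin{thm}\label{ginthm}
Assume that $H$ is admissible on every subset of $[n]$. Then $I_H$ is CS. Its generic initial ideal is generated by the monomials of degree $\sum_{j\in W}e_j$ that are divisible by a $\T$-monomial for some tree $\T\subseteq\cl_W(H_W)$, where $W$ runs over the subsets of $[n]$. In particular, all the initial ideals of $I_H$ are radical and $\reg(I_H)\le n$.
\end{thm}

If $H$ is a graph, then the pairs in $\cl_W(H_W)$ are those joined by a path in $H_W$. We obtain the generators $\prod_{j\in W}x_{i_jj}$ with $H_W$ connected on $W$ and $\sum i_j\le m(|W|-1)$. This is \cite[Theorem 5.1]{CDW} and, for $m=2$, it gives the monomials attached to paths in \cite[Theorem 2.1]{CDG3}.

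We first treat forests. Let $\F$ be a forest whose members have size at least $2$, and possibly more than $m$. Denote by $\F^{(m)}$ the hypergraph whose edges are the subsets of size $\min(m,|B|)$ of the members $B\in\F$.

\begin{prop}\label{forest}
The ideal $I_{\F^{(m)}}$ is CS. Its generic initial ideal is generated by the $\T$-monomials, where $\T\subseteq\F^{(m)}$ runs over the trees with at most one edge in each member of $\F$.
\end{prop}

\begin{proof}
We use induction on $|\F|$. The empty forest is trivial, and the case $|\F|=1$ is (F3). Choose $B\in\F$ and $v\in B$ such that no vertex of $B\setminus\{v\}$ lies in another member. Apply Lemma~\ref{glue} to the ideals $I'$ and $I''$ associated to $\F\setminus\{B\}$ and $\{B\}$. It shows that $I_{\F^{(m)}}$ is CS, with generic initial ideal $J$. The trees not accounted for by $J'$ or $J''$ are the unions $\T'\cup\T''$ of a tree for $I'$ and a tree for $I''$, both containing $v$.

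Consider a generator $u'u''x_{\alpha+\beta,v}$ of $J$ with $u'\notin J'$ and $u''\notin J''$. Then $u'x_{\alpha v}$ is divisible by a $\T'$-monomial involving $x_{\alpha v}$, and $u''x_{\beta v}$ by a $\T''$-monomial involving $x_{\beta v}$. Adding the two inequalities, we see that the generator is divisible by a $(\T'\cup\T'')$-monomial.

Conversely, let $u'u''x_{cv}$ be a $(\T'\cup\T'')$-monomial. Let $\alpha$ be $m|\T'|$ minus the sum of the row indices in $u'$, and define $\beta$ in the same way from $\T''$ and $u''$. Then $c\le\alpha+\beta$. If $\alpha\ge c$ or $\beta\ge c$, the monomial is in $J'+J''$. Otherwise $1\le\alpha<c$ and $c-\alpha\le\beta$. Hence $u'x_{\alpha v}\in J'$ and $u''x_{c-\alpha,v}\in J''$, so the monomial is in $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ginthm}]
Fix $W$. Let $\F$ consist of the pairs in $\Gamma_W$ and of the vertex sets of the blocks of $\core(H_W)$. It is a forest, since each vertex of $W\setminus W_0$ lies in only one member. Admissibility and \eqref{sameclosure} give
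$$\cl_W(\F^{(m)})=\cl_W(H_W).$$
By Lemma~\ref{laplace}, the ideal $Q_W=I_{\F^{(m)}}$ agrees with $I_{H_W}$, and hence with $I_H$, in all degrees with support $W$. By Proposition~\ref{forest} and Lemma~\ref{support}, $I_H$ is CS. Moreover, a monomial of $\gin(I_H)$ with support $W$ is divisible by a $\T$-monomial with $\T\subseteq\F^{(m)}\subseteq\cl_W(H_W)$. So it is divisible by one of the listed monomials.

Conversely, let $\T\subseteq\cl_W(H_W)$ be a tree with edges of size at most $m$. By Proposition~\ref{forest} the $\T$-monomials are in $\gin(I_\T)$. By Lemma~\ref{laplace}, $I_\T$ is contained in $I_H$ in degree $\sum_{j\in W}e_j$. Hence the listed monomials are in $\gin(I_H)$. The last assertions follow from (F1), since an initial ideal of $I_H$ has the same Hilbert series as $I_H$.
\end{proof}

\section{Obstructions}\label{S4}

We first show that every obstruction has a non-reduced specialization. Let $\ep_1,\dots,\ep_m$ be the standard basis of $K^m$. A \emph{test matrix} is a matrix whose column $p_j$, for every $j$, is either a nonzero vector of $K^m$ or of the form $a_j+t_jb_j$. Here $a_j,b_j\in K^m$ are linearly independent and the $t_j$ are distinct variables. The entries of each column generate the unit ideal. So by Lemma~\ref{laplace}, two hypergraphs with the same closure give the same ideal on a test matrix.

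\begin{prop}\label{test}
For every obstruction $G$ there is a test matrix $P$, with columns indexed by $V(G)$, such that $I_G(P)$ is not radical.
\end{prop}

\begin{proof}
We may assume $V(G)=[n]$. In each case the quotient by $I_G(P)$ will be $K[t]/(t^2)$, up to variables that do not occur in $P$.

(O1). Let $A_1,\dots,A_k$ be the edges, with $v_i,v_{i+1}\in A_i$, and let $w_i$ be a third vertex of $A_i$. Choose $d_i\in\{\ep_2,\ep_3,\ep_2+\ep_3\}$ with $d_i\ne d_{i+1}$ for all $i$ modulo $k$. Write $t_i$ for the variable of $v_i$, and set
\begin{equation}\label{gadget}
p_{v_i}=\ep_1+t_id_i,\qquad p_{w_i}=\delta_i\ep_1+d_i-d_{i+1},
\end{equation}
where $\delta_k=1$ and $\delta_i=0$ for $i<k$. Assign $\ep_4,\dots,\ep_{|A_i|}$ to the other vertices of $A_i$. Computing in the basis $\ep_1,d_i,d_{i+1}$, we find that $I_{A_i}(P)$ is generated by
$$\det\begin{pmatrix}1&1&\delta_i\\ t_i&0&1\\ 0&t_{i+1}&-1\end{pmatrix}=t_i-t_{i+1}+\delta_it_it_{i+1}.$$
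Hence $I_G(P)=(t_1-t_2,\dots,t_{k-1}-t_k,t_1^2)$.

(O2). Take the following matrix, completed with zero rows:
$$\begin{pmatrix}t_1&0&t_3&0&t_5&0\\ 1&1&0&1&1+t_5&0\\ 0&-1&1&0&1&1\end{pmatrix}.$$
The four minors are $t_1-t_3$, $t_3-t_5$, $t_1-t_5+t_1t_5$, and $0$.

(O3). Write the edges as $A_i=[n]\setminus R_i$ for $i=1,\dots,k$. The sets $R_i$ are nonempty and pairwise disjoint, and we order them so that $|R_1|\ge|R_2|\ge\cdots$. Let $R_0$ be the complement of their union. We distinguish two cases.

Case 1: $k=2$, or $|R_0|\ge2$, or $|R_2|\ge2$. Choose distinct $v_1,v_2\in A_1\cap A_2$, taking both in $R_0$ if $|R_0|\ge2$. Choose $w_1\in R_2$ and $w_2\in R_1$, and define these four columns by \eqref{gadget} for a cycle of length $2$. Let $h=|A_1\cap A_2|+1$. Assign $\ep_4,\dots,\ep_h$ to the other vertices of $A_1\cap A_2$. Assign $\ep_{h+1},\dots,\ep_{|A_1|}$ to the other vertices of $R_2$, and $\ep_{h+1},\dots,\ep_{|A_2|}$ to the other vertices of $R_1$. As in (O1),
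$$I_{A_1}(P)+I_{A_2}(P)=(t_1-t_2,t_1^2).$$
Any other edge contains $R_0\cup R_1\cup R_2$. So it has either four columns supported in the first three rows, or two columns equal to $\ep_{h+1}$, and it contributes nothing.

Case 2: $k\ge3$, $|R_0|\le1$, and $|R_i|=1$ for $i\ge2$. Then $3\le n-1\le m$. Every set $[n]\setminus\{j\}$ with $j\notin R_0$ contains an edge. By (C2), all the $(n-1)$-subsets of $[n]$ are in the closure of $G$. Thus $I_G(P)=I_{A_1}(P)+I_{n-1}(P)$ for every test matrix $P$. Set
$$p_1=\ep_1+t_1\ep_3,\qquad p_2=\ep_2+t_2\ep_4,\qquad p_3=\ep_1+\ep_2+t_3(\ep_3+\ep_4),$$
so that $p_3-p_1-p_2=(t_3-t_1)\ep_3+(t_3-t_2)\ep_4$.

If $|R_1|=1$, then $n\le m$, because $n=m+1$ is the case excluded in (O3). Set $p_4=\ep_1+t_4(\ep_2+\ep_3)$ and $p_j=\ep_j$ for $j\ge5$. Since $p_4-p_1-t_4p_2=(t_4-t_1)\ep_3-t_2t_4\ep_4$, we get
$$I_G(P)=I_{n-1}(P)=(t_3-t_1,\ t_3-t_2,\ t_4-t_1,\ t_2t_4).$$

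If $|R_1|\ge2$, label the vertices so that $1,2,3\in A_1$ and $4,5\in R_1$. Set $p_4=\ep_1$, $p_5=\ep_2$, and $p_j=\ep_{j-1}$ for $j\ge6$. Then $I_{A_1}(P)=(t_3-t_1,t_3-t_2)$. Modulo this ideal $p_3=p_1+p_2$, so $I_{n-1}(P)$ is generated by $\det(p_1,p_2,\ep_1,\ep_2)=t_1t_2$, computed in the first four rows. Hence $I_G(P)=(t_3-t_1,t_3-t_2,t_1t_2)$.
\end{proof}

Next we show that the list of obstructions is complete.

\begin{prop}\label{minimal}
Let $H$ be a hypergraph on $[n]$ with no edge of size $2$. Assume that $H$ is admissible on every proper subset of $[n]$, but not on $[n]$. Then its core $G$ is an obstruction.
\end{prop}

\begin{proof}
Note that $m\ge3$. Call an edge \emph{small} if its size is less than $m$. Call a set $W$ \emph{full} if $H_W$ is $m$-uniform and weakly saturated, with $V(H_W)=W$. A \emph{piece} is a proper subset of $[n]$ of the form $V(\B)$, where $\B\subseteq G$ is $2$-connected and has at least two edges. We begin with four observations.

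\smallskip
(a) \emph{If $W$ is full, every coloring of $W$ with exactly $m$ colors has a rainbow edge in $H_W$.} This follows from Lemma~\ref{rainbow}. Give $m-1$ chosen vertices their own colors, and all the other vertices one more color. We see that any $m-1$ vertices of $W$ lie in an edge of $H_W$. In particular $H_W$ is $2$-connected.

\smallskip
(b) \emph{Let $[n]$ be colored. If no edge of $G$ is rainbow, then no edge of $H$ is. If no small edge of $G$ is rainbow, then every rainbow edge of $H$ belongs to $G$.} Indeed, $H$ lies in the closure of $G$, and every redundant edge lies in the closure of the small edges of $G$. Now apply Lemma~\ref{rainbow}.

\smallskip
(c) \emph{Every piece $W=V(\B)$ is full and has more than $m$ elements.} The edges of $\B$ are not redundant in $H_W$. So $\core(H_W)$ contains $\B$, and it is a single block with at least two edges. By assumption it is $m$-uniform and weakly saturated. Edges of minimal size are never redundant, so $H_W=\core(H_W)$. In particular, \emph{a $2$-connected subfamily of $G$ with at least two edges, one of them small, covers $[n]$.}

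\smallskip
(d) \emph{If $W$ is full and every edge of $G$ not contained in $W$ has at most one vertex in $W$, then $H_W\subseteq G$.} Give distinct colors to the vertices of $W$, and one more color to the rest. A small edge of $G$ has at least two vertices outside $W$, so (b) applies.

\medskip
\emph{Step 1: $G$ is $2$-connected and $V(G)=[n]$.} Let $\B$ be a block of $G$ that violates admissibility. If $W=V(\B)\ne[n]$, then (c) and (d) show that $\B=H_W$ is $m$-uniform and weakly saturated, a contradiction. So $W=[n]$ and $\B=G$. We also record that $G$ has at least two edges, and that it is not both $m$-uniform and weakly saturated.

\medskip
\emph{Step 2: there are no pieces.} Suppose that $U$ is a maximal piece, and set $C=[n]\setminus U$.

\smallskip
Case 1: every edge of $G$ not contained in $U$ has at most one vertex in $U$. By Step 1, the shadow of $G$ contains a path with distinct endpoints $x,y\in U$ whose interior is nonempty and lies in $C$. Choose a shortest such path, and edges $B_1,\dots,B_r\in G$ containing its consecutive pairs of vertices. Then $B_1\cap U=\{x\}$ and $B_r\cap U=\{y\}$. The other $B_i$ miss $U$, since otherwise the path could be shortened. By (a) and (d), some edge $D\in G_U$ contains $x$ and $y$. The family $\{D,B_1,\dots,B_r\}$ is $2$-connected, and its vertex set $W$ meets $U$ in $D\neq U$. So $W$ is a piece, and hence it is full.

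Color $C$ with one color, and $U$ with $m-1$ other colors that all occur on $D$. No edge of $G$ is rainbow, since each edge has either $m$ vertices in $U$ or at least two vertices in $C$. But $W$ receives all $m$ colors. This contradicts (a) and (b).

\smallskip
Case 2: some edge $B\in G$ not contained in $U$ has at least two vertices in $U$. By maximality of $U$, every such edge contains $C$. Suppose that an edge $B'\in G$ has at most one vertex in $U$. Then $|B'\cap B|\ge|B'\cap C|\ge2$ and $|B'|\le|C|+1<|B|$. So $B'$ is small, and $B\cup B'=[n]$ by (c). This is impossible, as $B\cup B'$ has at most $m$ vertices in $U$. Therefore
\begin{equation}\label{containC}
\text{every edge of $G$ not inside $U$ contains $C$ and at least two vertices of $U$.}
\end{equation}

\emph{Claim: $G$ has no small edge.} Suppose that $E=C\cup T$ is one, with $T\subseteq U$, and fix distinct $x,y\in T$. By (c), every other edge of $G$ sharing two vertices with $E$ contains $U\setminus T$. Let $E_i=C\cup T_i$, with $T_i\subseteq U$ and $i=1,\dots,r$, be the small edges of $G$ sharing at most one vertex with $E$.

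If $r\ge1$, then $|C|=1$ and each $T_i$ is disjoint from $T$. The $T_i$ are also pairwise disjoint, for otherwise two of the $E_i$ would cover $[n]$ by (c). An edge of $G_U$ cannot contain two of the sets $T,T_1,\dots,T_r$, because it would be redundant by \eqref{elim}. Hence $|U|\ge m+r$.

Choose a pair of vertices in each $T_i$. If $r=0$, choose instead one pair in $U\setminus T$, which has at least three elements. Give each pair one color, and every other vertex of $U$ its own color. This uses $|U|-\max(r,1)\ge m$ colors. Merge colors other than those of $x$ and $y$ until exactly $m$ remain, and give $C$ the color of $x$. None of $E,E_1,\dots,E_r,U\setminus T$ is rainbow, so no small edge of $G$ is rainbow. By (a) and (b) there is a rainbow edge $D\in G_U$. It contains $x$ and $y$, hence it contains $U\setminus T$. This contradiction proves the claim, and it follows that $H=G$ is $m$-uniform.

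\emph{Claim: $|C|=1$.} By (a), some edge $D\in H_U$ contains $B\cap U$. Then $D\cup B=D\cup C$ is a piece. Color $C$ with one color and $D$ with $m-1$ others. A rainbow edge exists by (a), and it has exactly one vertex in $C$. The claim follows from \eqref{containC}.

Write $C=\{v\}$. Let $W\subsetneq U$ be full. Color $U\setminus W$ with one color and $W$ with $m-1$ others. By (a) there is an edge with $m-1\ge2$ vertices in $W$ and one vertex $w\in U\setminus W$. So $W\cup\{w\}$ is a piece, hence full. Starting from an edge and iterating, we see that any $m-1$ vertices of $U$ lie in a full set of the form $U\setminus\{x\}$. Consequently
$$Z=\{x\in U: U\setminus\{x\}\text{ is full}\}$$
has at least $m$ elements. Let $Z'$ be the set of the $x\in Z$ that are missed by some edge through $v$. For $x\in Z'$ the set $[n]\setminus\{x\}$ is a piece, hence full. Since $|B\cap U|=m-1$, there exists $x_0\in Z'$.

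Suppose that $Z\setminus Z'$ has two elements $x,x'$. Color $[n]\setminus\{x_0\}$ with exactly $m$ colors, so that $v$ is alone in its color and $x,x'$ share a color. This is possible because $|U|>m$. A rainbow edge contains $v$, hence both $x$ and $x'$, which is absurd. So $Z'\cup\{v\}$ has at least $m$ elements, and the complement of each of them is full.

It follows that $\cl_{[n]}(H)$ contains every $m$-set that does not contain $Z'\cup\{v\}$. At most one $m$-set is left, and it belongs to the closure by (C2). Thus $G$ is weakly saturated, contradicting Step 1.

\medskip
\emph{Step 3: conclusion.} By Step 2, every cycle of $G$ covers $[n]$.

Assume first that two edges $A,B\in G$ share at least two vertices, so that $A\cup B=[n]$. Suppose that an edge $B'\in G$ meets $A$ in at most one vertex. Then $B'$ shares two vertices with $B$, so $B\cup B'=[n]$ and $\emptyset\ne A\setminus B\subseteq A\cap B'$. Hence $A\cap B'=\{u\}$ and $B=[n]\setminus\{u\}$ for some $u$. Now $B$ contains $(A\cup B')\setminus\{u\}$, which is larger than both $A$ and $B'$. So $B$ is redundant by \eqref{elim}, a contradiction. Therefore $A$ shares two vertices with every edge. The same argument then applies to every edge in place of $A$. Thus any two edges share two vertices and cover $[n]$. The case excluded in (O3) is weakly saturated, so $G$ is of type (O3).

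Assume now that any two edges share at most one vertex. By Step 1 there is a cycle. A shortest one, say $A_1,\dots,A_k$, is loose and covers $[n]$. If there are no other edges, $G$ is of type (O1). Let $B$ be another edge. Three of its vertices lie in three distinct $A_i$, and two of these edges are at distance at most $k/3$ along the cycle. This gives a cycle through $B$ of length at most $k/3+2$, so $k=3$. Then $B$ consists of three vertices, each lying in exactly one $A_i$. Any two of the $A_i$ form a cycle with $B$, and this cycle covers $[n]$. Hence each $A_i$ has exactly three vertices, $B$ is uniquely determined, and $G$ is of type (O2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (1)$\Rightarrow$(2) is (F2), and (4)$\Rightarrow$(1) is Theorem~\ref{ginthm}.

(2)$\Rightarrow$(3). Suppose that $G=\core(H_W)$ is an obstruction. Take the test matrix of Proposition~\ref{test} and extend it to an $m\times n$ matrix $P$ as follows. For $j\in W_0\setminus V(G)$ set $p_j=\ep_1$. For $j\in W\setminus W_0$ let $p_j$ be $p_{\rho(j)}$, with its variable, if any, replaced by $t_j$. For $j\notin W$ set $p_j=0$. By \eqref{sameclosure} and Lemma~\ref{laplace},
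$$I_H(P)=I_G(P)+I_{\Gamma_W}(P)=I_G(P)+(t_j-t_{\rho(j)}: j\in W\setminus W_0,\ p_j\text{ is not constant}).$$
This ideal is not radical. Write every column as $a_j+t_jb_j$, with $b_j=0$ for the constant ones. Let $L$ be the column-graded matrix with columns $s_ja_j+t_jb_j$, where $\deg s_j=\deg t_j=e_j$. Then $I_H(P)$ is the dehomogenization of $I_H(L)$, so $I_H(L)$ is not radical either.

(3)$\Rightarrow$(4). Suppose that $H$ is not admissible on $W$. Then $H'=H_W^\flat$ has no edge of size $2$ and is not admissible on $W_0$. Choose a minimal $W_1\subseteq W_0$ on which $H'$ is not admissible. By Proposition~\ref{minimal}, $\core(H'_{W_1})$ is an obstruction. For $W_2=\rho^{-1}(W_1)$ we have $H_{W_2}^\flat=H'_{W_1}$. Hence $\core(H_{W_2})$ is an obstruction.
\end{proof}

\section{Uniform hypergraphs and matroids}\label{S5}

For uniform hypergraphs the cores play no role, and Theorem~\ref{main} answers the question of \cite{CDW} as follows.

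\begin{cor}\label{uniform}
Let $H$ be an $s$-uniform hypergraph with $2\le s\le m$.
\begin{itemize}
\item[(1)] If $s=2$, then $I_H$ is CS.
\item[(2)] If $3\le s<m$, then $I_H$ is CS if and only if $H$ is a forest.
\item[(3)] If $3\le s=m$, then $I_H$ is CS if and only if every $2$-connected induced subhypergraph of $H$ is weakly saturated. Equivalently, no induced subhypergraph is an obstruction.
\end{itemize}
In particular, for $s=m=3$ the ideal $I_H$ is CS if and only if no four vertices span exactly two edges, and $H$ has no induced loose cycle and no induced Pasch configuration.
\end{cor}

\begin{proof}
For $s=2$ the cores are empty, while for $s\ge3$ we have $\core(H_W)=H_W$. Blocks are induced subhypergraphs, and they are all single edges exactly when $H$ is a forest. For $s=m=3$ the only obstruction of type (O3) is $\{123,124\}$.
\end{proof}

Recall that a matroid of rank $m$ is \emph{paving} if all its circuits have at least $m$ elements.

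\begin{cor}\label{paving}
Let $H$ be the set of bases of a loopless matroid of rank $m$ on $[n]$. Then $I_H$ is CS if and only if the matroid is paving.
\end{cor}

\begin{proof}
Both conditions always hold for $m=2$, so let $m\ge3$. Assume that the matroid is paving and that $W$ contains a basis. An $m$-subset $F\subseteq W$ which is not a basis is a circuit. Choose $i\in W$ outside its span. Then $(F\cup\{i\})\setminus\{j\}$ is a basis for every $j\in F$, so $F\in\cl_W(H_W)$ by (C2). Thus $H_W$ is weakly saturated, and Corollary~\ref{uniform} applies.

Conversely, let $F$ be a circuit with $2\le|F|\le m-1$, and let $j\in F$. Extend $F\setminus\{j\}$ to a basis $B$. The set $B\cup\{j\}$ contains exactly $|F|$ bases, and they form an obstruction of type (O3).
\end{proof}

We conclude with three examples.

\begin{ex}
Let $m=3$ and $H=\{123,124,134\}$. This is the set of bases of a paving matroid, and it is not a forest of complete hypergraphs. The triple $234$ is in the closure of $H$, and Theorem~\ref{ginthm} gives
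$$\gin(I_H)=(x_{11}x_{12}x_{13},\ x_{11}x_{12}x_{14},\ x_{11}x_{13}x_{14})+x_{12}x_{13}x_{14}\,\mm_1.$$
\end{ex}

\begin{ex}
Let $m=4$ and $H=\{127,347,567,1234\}$. If $7\in W$, then the edge $1234$ is either absent from $H_W$ or redundant by \eqref{elim}, so the core is a forest. If $7\notin W$, then $H_W$ has at most one edge. Hence $I_H$ is CS, although $H$ has cycles and is not uniform. Adding the edge $1256$ destroys the CS property, since the vertices $1,\dots,6$ then induce the obstruction $\{1234,1256\}$.
\end{ex}

\begin{ex}
Let $m=n-2\ge3$, and let $H$ consist of the complements of the edges of a graph $\Lambda$ on $[n]$. There are too few vertices for obstructions of type (O1) or (O2). An obstruction on $n-1$ vertices corresponds to a vertex of $\Lambda$ of degree between $2$ and $n-3$. An obstruction on $n$ vertices occurs exactly when $n\ge6$ and $\Lambda$ is a matching with at least two edges. So $I_H$ is CS if and only if neither situation occurs, which recovers the list of graphs in \cite{T}. It is also proved there that, in this family, being CS is equivalent to having a multilinear universal Gr\"obner basis. We do not address that equivalence for general hypergraphs.
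\end{ex}

\begin{thebibliography}{99}

\bibitem{ABN} J.~L.~Arocha, J.~Bracho, V.~Neumann-Lara, \emph{On the minimum size of tight hypergraphs}, J. Graph Theory 16 (1992), 319--326.

\bibitem{Bol} B.~Bollob\'as, \emph{Weakly $k$-saturated graphs}, Beitr\"age zur Graphentheorie (Manebach, 1967), Teubner, Leipzig, 1968, 25--31.

\bibitem{CS} D.~Cartwright, B.~Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010), 1741--1771.

\bibitem{CDG1} A.~Conca, E.~De Negri, E.~Gorla, \emph{Universal Gr\"obner bases for maximal minors}, Int. Math. Res. Not. (2015), 3245--3262. Numbering as in arXiv:1302.4461.

\bibitem{CDG2} A.~Conca, E.~De Negri, E.~Gorla, \emph{Universal Gr\"obner bases and Cartwright-Sturmfels ideals}, Int. Math. Res. Not. (2020), 1979--1991. Numbering as cited in \cite{CDG3}.

\bibitem{CDG3} A.~Conca, E.~De Negri, E.~Gorla, \emph{Cartwright-Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra 2 (2018), 231--257; arXiv:1705.00575.

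\bibitem{CDG4} A.~Conca, E.~De Negri, E.~Gorla, \emph{Radical generic initial ideals}, Vietnam J. Math. 50 (2022), 807--827.

\bibitem{CDW} A.~Conca, E.~De Negri, V.~Welker, \emph{Generalized binomial edge ideals are Cartwright-Sturmfels}, arXiv:2512.22012.

\bibitem{EHHM} V.~Ene, J.~Herzog, T.~Hibi, F.~Mohammadi, \emph{Determinantal facet ideals}, Michigan Math. J. 62 (2013), 39--57.

\bibitem{HHHKR} J.~Herzog, T.~Hibi, F.~Hreinsd\'ottir, T.~Kahle, J.~Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. 45 (2010), 317--333.

\bibitem{MR} F.~Mohammadi, J.~Rauh, \emph{Prime splittings of determinantal ideals}, Comm. Algebra 46 (2018), 2278--2296.

\bibitem{O} M.~Ohtani, \emph{Graphs and ideals generated by some $2$-minors}, Comm. Algebra 39 (2011), 905--917.

\bibitem{T} K.~Tani, \emph{Cartwright--Sturmfelsness of complementary determinantal edge ideals}, arXiv:2610.07812.

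\end{thebibliography}

\end{document}
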